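\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage{lmodern}

\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{openquestion}[thm]{Open Question}

\numberwithin{equation}{section}

\begin{document}

\title[Atoms without potentials]{Atoms without potentials and the Lebesgue decomposition of solutions to linear PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that every integrable function on a bounded open set is the absolutely continuous part of a measure which solves the wave equation in two or more space dimensions. This is one case of an extension of Alberti's Lusin-type theorem to homogeneous systems of arbitrary order and rank. The extension is optimal under a real Nullstellensatz condition and for all symmetric hyperbolic systems. We also prove two converses to structure theorems of De Philippis--Rindler type. A real constant coefficient equation in the plane has a measure solution with nonzero singular part if and only if it is not hypoelliptic, and on Carnot groups of step two every direction of the hypoelliptic wave cone is attained. The proofs use Perron trees to build solutions which are close in $L^1$ to compactly supported atoms, although the equations need not have any compactly supported solution.
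\end{abstract}
\maketitle

\section{Introduction}
For $d\ge 2$ and a nonempty bounded open set $\Omega\subset\R^d$, consider the finite $\R^N$-valued measures $\mu$ on $\Omega$ which solve, in the sense of distributions,
\begin{align*}
A\mu:=\sum_{|\alpha|=k}A_\alpha\partial^\alpha\mu=0.
\end{align*}
Here, the $A_\alpha$ are constant real matrices, and we put $A(\xi)=\sum A_\alpha\xi^\alpha$. We write the Lebesgue decomposition of such a measure as $\mu=f+\sigma$, with $f$ integrable and $\sigma$ singular. The model case is $A=\operatorname{curl}$, where $\mu$ is locally the derivative of a map of bounded variation. Two theorems of Alberti describe the two terms in this case: $\sigma$ has rank one \cite{AlbertiRank}, while $f$ can be any integrable field, with
\begin{align}\label{Alberti}
|\sigma|(\Omega)\lesssim\|f\|_{L^1(\Omega)},
\end{align}
see \cite{AlbertiLusin}. The first theorem was extended to every operator by De Philippis and Rindler \cite{DR}, who proved that
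\begin{align}\label{DR}
\frac{d\sigma}{d|\sigma|}\in\Lambda_A:=\bigcup_{\xi\ne0}\ker A(\xi)\qquad|\sigma|\text{-almost everywhere}.
\end{align}

The size of the sets which can carry $\sigma$ has been studied in, among others, \cite{RW,ADHR,SSS}. In particular, Spector, Stockdale, and Stolyarov \cite{SSS} derive $|Du|\ll\mathcal H^{d-1}$ from a decomposition of $Du$ into compactly supported curl-free atoms, and they ask for the corresponding estimates for other operators. We do not address those dimension questions here. We consider two other questions about the Lebesgue decomposition: which functions $f$ occur, and when can $\sigma$ be nonzero at all?

The first question was raised by De Masi and Gasparetto \cite{DG} for first order operators on $\R^d$, with $\sigma$ either rectifiable or merely singular. They answered it for a single equation and gave a sufficient condition for systems. Arroyo-Rabasa treated measures in the range of an operator in \cite{AR1}, and showed in \cite{AR2} that for operators of constant rank the relevant condition is $\linspan\Lambda_A=\R^N$. On all of space, the usual method of cutting off a potential in fact gives a complete answer.

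\begin{prop}\label{global}
Every $f\in L^1(\R^d;\R^N)$ is the absolutely continuous part of a finite measure $\mu$ on $\R^d$ with $A\mu=0$ if and only if the kernels of $A(\xi)$ at the points $\xi\neq0$ of maximal rank span $\R^N$. In this case $\sigma$ can be taken $(d-1)$-rectifiable, with $|\sigma|(\R^d)\lesssim\|f\|_{L^1}$.
\end{prop}

This method gives nothing for the wave equation, or for any system whose symbol is generically injective. Such a system has no nonzero compactly supported solution, though it may have many measure solutions in $\Omega$. For $\partial_t^2-\partial_x^2$, d'Alembert's formula shows that $f$ is again a solution, and one might expect similar rigidity in general. The opposite is true when the characteristic set is curved in the following sense.

\begin{defin}
A twisted arc of $A$ is a pair of smooth maps $\xi\colon I\to\R^d$ and $v\colon I\to\R^N$ on an open interval such that, for all $s\in I$,
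\begin{enumerate}
\item $A(\xi(s))v(s)=0$\textup; and
\item $\xi(s),\xi'(s),\ldots,\xi^{(d-1)}(s)$ are linearly independent.
\end{enumerate}
We denote by $\Gamma_A\subset\Lambda_A$ the cone of all values $v(s)$ of twisted arcs, and by $V_A$ its linear span.
\end{defin}
\noindent
We equip $V_A$ with the norm $|w|_A=\inf\{\sum|w_i|: w=\sum w_i,\ w_i\in\Gamma_A\}$. For a measure $\mu$ we denote by $\|\mu\|_*$ the supremum of $\int\varphi\cdot d\mu$ over all $1$-Lipschitz $\varphi$ with $|\varphi|\le1$.

Our main result is the following extension of \eqref{Alberti} to an arbitrary homogeneous operator.

\begin{thm}\label{main}
Let $f\in L^1(\Omega;V_A)$ and $\eta>0$.
\begin{enumerate}
\item[(i)] There exists a singular measure $\sigma$ such that $A(f+\sigma)=0$ in $\Omega$,
\begin{align*}
|\sigma|(\Omega)\le\int_\Omega|f|_A\,dx+\eta,\qquad\text{and}\qquad\|f+\sigma\|_*\le\eta.
\end{align*}
\item[(ii)] There exists $u\in L^1(\Omega;\R^N)$ such that $Au=0$ in $\Omega$,
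\begin{align*}
\|u-f\|_{L^1(\Omega)}\le\int_\Omega|f|_A\,dx+\eta,\qquad\text{and}\qquad|\{u\ne f\}|\le\eta.
\end{align*}
\end{enumerate}
\end{thm}

If $A$ has constant rank, then $\Gamma_A=\Lambda_A$. Whenever $\Gamma_A$ is dense in $\Lambda_A$, the mass bound in (i) is sharp as $\eta\to0$, by \eqref{DR} and lower semicontinuity. For the wave equation we obtain

\begin{cor}\label{wave}
Let $n\ge2$ and $\Omega\subset\R^{1+n}$. Every $f\in L^1(\Omega)$ is the absolutely continuous part of a measure solution of $\partial_t^2\mu=\Delta_x\mu$, and coincides with an integrable solution outside a set of arbitrarily small measure. Every integrable solution is a weak--star limit of purely singular solutions, with convergence of the total masses.
\end{cor}

The space $V_A$ cannot be enlarged when the real zeros of the symbol determine the equation up to an elliptic factor. To be precise, we say that $A$ is \emph{real reduced} if the following holds. Whenever a row $q$ of polynomials satisfies $q(\xi)v=0$ for all $\xi\in\R^d\setminus\{0\}$ and $v\in\ker A(\xi)$, there are a row $b$ of polynomials and an elliptic polynomial $p$, possibly a nonzero constant, such that $pq=bA$. Operators of constant rank are real reduced, by the formula for the pseudoinverse used in \cite{Raita}. So are scalar operators whose symbols are products of distinct irreducible polynomials which change sign, by \cite[Theorem 4.5.1]{BCR}.

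\begin{thm}\label{converse}
Suppose $A$ is real reduced and $w\in\R^N\setminus V_A$. There is a ball $B'\subset\Omega$ such that $w\chi_{B'}$ is not the absolutely continuous part of a measure solution, and does not coincide with integrable solutions outside sets of arbitrarily small measure. In particular, every $f\in L^1(\Omega;\R^N)$ is the absolutely continuous part of a solution if and only if $V_A=\R^N$.
\end{thm}

For symmetric hyperbolic systems we can describe the absolutely continuous parts exactly.

\begin{cor}\label{hyperbolic}
Let $A=\partial_t+\sum_{j=1}^nS_j\partial_j$ with real symmetric matrices $S_j$, and let $L$ be the span of their common eigenvectors. A field $f\in L^1(\Omega;\R^N)$ is the absolutely continuous part of a measure solution if and only if its orthogonal projection onto $L$ is a solution.
\end{cor}
\noindent
Thus the solutions are stable under the Lebesgue decomposition exactly when the $S_j$ commute. This is also Brenner's condition for well-posedness in $L^p$, $p\ne2$ \cite{Brenner}.

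We now come to the second question, which asks when an F.~and M.~Riesz theorem holds for the solutions of a PDE. For homogeneous operators it is settled by \eqref{DR}, since each vector of $\Lambda_A$ is the density of a solution carried by a hyperplane. With lower order terms such examples may be absent. For instance, every solution of the Airy equation
\begin{align}\label{Airy}
\partial_t\mu+\partial_x^3\mu=0
\end{align}
which depends on a single linear function of $(t,x)$ is smooth. Nevertheless, for real equations in the plane there is nothing between smoothness and the existence of singular parts.

\begin{thm}\label{plane}
Let $P$ be a polynomial in two variables with real coefficients, and let $\Omega\subset\R^2$. All measure solutions of $P(\partial)\mu=0$ in $\Omega$ are absolutely continuous if and only if $P(\partial)$ is hypoelliptic. If $P(\partial)$ is not hypoelliptic, then at least one of the following holds:
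\begin{enumerate}
\item[(a)] some solution has a nonzero singular part carried by a line\textup;
\item[(b)] the conclusions of Theorem \ref{main} hold for $P(\partial)$ and every $f\in L^1(\Omega)$, with $|f|$ in place of $|f|_A$.
\end{enumerate}
The equation \eqref{Airy} satisfies \textup{(b)}.
\end{thm}

\begin{rem}
By considering solutions which depend on two variables, one obtains singular parts for $\partial_t^2\mu+\Delta_x^2\mu=0$ and for $\partial_t\mu=Q(\partial_x)\mu$, with $Q$ real and odd, in every dimension. The hypothesis that the coefficients be real cannot be dropped. The wave front set of a solution of $i\partial_t\mu+\partial_x^2\mu=0$ contains no pair of opposite directions, so measure solutions are absolutely continuous by Brummelhuis's theorem \cite{Brummelhuis}.
\end{rem}

Hypoellipticity also appears in the recent extension of \eqref{DR} to Carnot groups by De Philippis, Gervani, Massaccesi, and Vittone \cite{DGMV}. Let $\mathcal A$ be a left-invariant system with real coefficients which is homogeneous for the group dilations, and put $\mathcal B_e\varphi=\mathcal A(\varphi e)$. They prove that the polar of the singular part of a solution lies in the hypoelliptic wave cone
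\begin{align*}
\Lambda^H_{\mathcal A}=\{e\in\R^N:\mathcal B_e^*\mathcal B_e\text{ is not hypoelliptic}\}.
\end{align*}
We show that in step two this cone is optimal for every system.

\begin{thm}\label{Carnot}
Let $\Omega$ be a nonempty bounded open subset of a Carnot group of step two, and let $e\in\Lambda^H_{\mathcal A}$. There exists a real measure $\nu$ on $\Omega$ with nonzero singular part such that $\mathcal A(\nu e)=0$.
\end{thm}

Our argument does not reach systems such as $\partial_1\mu=\partial_3^5\mu$, $\partial_2\mu=\partial_3^3\mu$, whose real frequencies form a curve which is not planar. This leaves

\begin{openquestion}
Does the equivalence in Theorem \ref{plane} hold for $d\ge3$? Does Theorem \ref{Carnot} hold in higher step?
\end{openquestion}

Theorems \ref{main}, \ref{plane}, and \ref{Carnot} are all proved by constructing atoms. Unlike the atoms of \cite{SSS}, ours solve the equation only up to an error which is small in $L^1$. Given a linear subspace $X\subset L^1(\Omega;\R^N)$ and a unit vector $e$, define for real $g\in L^1(\Omega)$ the seminorm
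\begin{align*}
[g]:=\Big|\int_\Omega g\,dx\Big|+\inf_{u\in X}\|ge-u\|_{L^1(\Omega)}\le2\|g\|_{L^1(\Omega)}.
\end{align*}
In what follows, all cubes are closed and dyadic.

\begin{defin}
A function $g$ is an $(\epsilon,c)$-atom on a cube $Q\subset\Omega$ if
\begin{enumerate}
\item $g=0$ outside $Q$\textup;
\item $|g|\le1$\textup;
\item $\int g^2\ge c|Q|$\textup; and
\item $[g]\le\epsilon\int g^2$.
\end{enumerate}
The space $X$ has atoms in the direction $e$ if for every $\epsilon\in(0,1)$ there is $c>0$ such that each cube $Q\subset\Omega$ carries an $(\epsilon,c)$-atom.
\end{defin}

The atoms are supplied by

\begin{lemma}\label{AtomLemma}
Suppose that for every $\delta>0$ and every product $\varphi(x)=\varphi_1(x_1)\cdots\varphi_d(x_d)$ of nonnegative functions in $C_c(\R)$ there are finitely many $w_j\in L^\infty(\Omega;\mathbb C)$ and $u_j\in X+iX$ such that
\begin{align}\label{criterion}
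\int_\Omega\Big|\sum_j|w_j|^2-\varphi\Big|^{1/2}dx+\int_\Omega\Big(\sum_j|u_j-w_je|^2\Big)^{1/2}dx+\sum_j\Big|\int_\Omega w_j\,dx\Big|\le\delta.
\end{align}
Then $X$ has atoms in the direction $e$.
\end{lemma}

The exponent $1/2$ is what makes \eqref{criterion} attainable. The energy of a wave must leave the support of $\varphi$ along rays, but it may do so through a set of very small measure, on which it contributes little to the $L^1$ norm. The combination of a Perron tree with random signs comes from Fefferman's work on the ball multiplier \cite{Fefferman}, and we use a variant of the binary description of the tree found in Keich \cite{Keich}. Lemma \ref{ridge} below is a weighted relative of the covering and projection theorems of Davies \cite{Davies} and Falconer \cite{Falconer}; see \cite{CFMMT} for nonlinear versions. The passage from atoms to singular measures is in the spirit of Aleksandrov's construction of inner functions \cite{Aleksandrov} and of the theory of rich subspaces of $L^1$ \cite{PR}. The final iteration is Alberti's \cite{AlbertiLusin}.

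The paper is organized as follows. In Section \ref{ridgesection} we approximate nonnegative functions by sums of nonnegative ridge functions. In Section \ref{proofs} we prove Lemma \ref{AtomLemma}, pass from atoms to measures, and deduce the results stated above.

\section{A Lemma on Ridge Functions}\label{ridgesection}

For a bounded measurable set $U$, put $\rho_U(f,g)=\int_U|f-g|^{1/2}$. This is a translation invariant metric, and convergence in $L^1(U)$ implies convergence in $\rho_U$. The $\rho_U$-closure of a convex cone is again a convex cone.

\begin{lemma}\label{Perron}
Let $h\colon[-T,T]\to[0,\infty)$ be continuous and let $\eta>0$. There exist finitely many real numbers $\sigma_j$ and trigonometric polynomials $a_j$ of period one such that
\begin{align*}
W(y,t)=\sum_j|a_j(y+\sigma_jt)|^2\qquad\text{satisfies}\qquad\int_{-T}^T\int_0^1|W(y,t)-h(t)|^{1/2}\,dy\,dt<\eta.
\end{align*}
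\end{lemma}

\begin{proof}
Every bounded nonnegative $1$-periodic function is a limit in $L^1(0,1)$ of functions $|a|^2$, so we may use such functions in place of the $|a_j|^2$. The functions $h$ which can be approximated form a closed convex cone. Hence it suffices to treat $h=\chi_J$, where $J=(t_0-b,t_0+b)$.

Write $\tau=(t-t_0)/b$, fix $\delta\in(0,1)$, and define affine functions of $t$ by
\begin{align*}
L_r(t)=e^{-2r/\delta}\big(1+(2r-1)\tau\big),\qquad0\le r\le1.
\end{align*}
Let $F_n$ be the $1$-periodic extension of $\chi_{[0,2^{-n})}$. For $\omega\in\{0,1\}^n$ put
\begin{align*}
\ell_\omega(t)=\sum_{k=1}^n\omega_k2^{-k}L_{k/n}(t),\qquad W_n(y,t)=\sum_{\omega}F_n\big(y-\ell_\omega(t)\big).
\end{align*}
Each term of $W_n$ has the permitted form, and $\int_0^1W_n(y,t)\,dy=1$ for every $t$.

Suppose first that $|\tau|\le1-\delta$. Then $1+(2r-1)\tau\in[\delta,2]$, so $L_r(t)$ is nonincreasing in $r$ and lies in $[\kappa,2]$, where $\kappa=\delta e^{-2/\delta}$. If $\omega$ and $\omega'$ first differ at the index $k$, then
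\begin{align*}
|\ell_\omega(t)-\ell_{\omega'}(t)|\ge L_{k/n}(t)\Big(2^{-k}-\sum_{i=k+1}^n2^{-i}\Big)\ge\kappa2^{-n}.
\end{align*}
All the numbers $\ell_\omega(t)$ lie in $[0,2]$. Therefore $W_n(y,t)\le K:=3(1+1/\kappa)$, independently of $n$.

Suppose next that $|\tau|>1$. Then $L_r(t)$ vanishes at $r_0=(1-1/\tau)/2\in(0,1)$. With $m=\lfloor nr_0\rfloor$, we have $|L_{k/n}(t)|\le C(k-m)/n$ for $k>m$, where $C$ depends only on $\tau$ and $\delta$. The digits after the $m^{\text{th}}$ thus contribute at most $2C2^{-m}/n$ to $\ell_\omega(t)$ in absolute value, and
\begin{align}\label{compression}
|\{y\in[0,1]:W_n(y,t)\ne0\}|\le2^m\big(4C2^{-m}/n+2^{-n}\big)\longrightarrow0,\qquad n\to\infty.
\end{align}

Finally, let $y_1,\ldots,y_M$ be independent and uniform on $[0,1]$, and set
\begin{align*}
W(y,t)=\frac1M\sum_{i=1}^MW_n(y+y_i,t).
\end{align*}
If $|\tau|\le1-\delta$, then $\E|W-1|^2\le K/M$. If $|\tau|>1$, then \eqref{compression} and the Cauchy--Schwarz inequality give $\int_0^1W^{1/2}\,dy\to0$ as $n\to\infty$, uniformly in the $y_i$. For every $t$ we have $\int_0^1|W-h|^{1/2}\,dy\le2$. By dominated convergence,
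\begin{align*}
\limsup_{n\to\infty}\E\int_{-T}^T\int_0^1|W-h|^{1/2}\,dy\,dt\le2T(K/M)^{1/4}+4b\delta.
\end{align*}
It remains to choose $\delta$, then $M$, then $n$, and then the $y_i$.
\end{proof}

We use Lemma \ref{Perron} together with the following observation. Let $U\subset\R^d$ be bounded, let $\alpha,\beta\in\R^d$ be linearly independent, and suppose $|\beta\cdot x|\le T$ on $U$. If $H(y,t)\ge0$ has period one in $y$, then
\begin{align}\label{periodic}
\int_UH(D\,\alpha\cdot x+c\,\beta\cdot x,\ \beta\cdot x)\,dx\le C(\alpha,\beta,U)\int_{-T}^T\int_0^1H\,dy\,dt
\end{align}
for all $D\ge1$ and $c\in\R$. To see this, take $\alpha\cdot x$ and $\beta\cdot x$ as two of the coordinates and integrate first in $\alpha\cdot x$.

\begin{lemma}\label{ridge}
Let $\xi\colon I\to\R^d$ be smooth, with $\xi,\ldots,\xi^{(d-1)}$ linearly independent at each point of the open interval $I$. Every continuous $\varphi\colon\R^d\to[0,\infty)$ is a $\rho_\Omega$-limit of finite sums $\sum_jF_j(\xi(s_j)\cdot x)$, with $s_j\in I$ and $F_j\ge0$ continuous.
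\end{lemma}

\begin{proof}
Let $\mathcal C$ be the cone of all such limits, and write
\begin{align*}
J^k_sx=\big(\xi(s)\cdot x,\ldots,\xi^{(k)}(s)\cdot x\big).
\end{align*}
We show by induction on $k\le d-1$ that $G(J^k_sx)\in\mathcal C$ for every $s\in I$ and every continuous $G\ge0$. The case $k=0$ holds by definition. The case $k=d-1$ is the lemma, as $J^{d-1}_s$ is invertible.

Assume the claim for some $k\le d-2$. By a partition of unity in the last variable, it suffices to show that $G(J^k_sx)\,h(\xi^{(k+1)}(s)\cdot x)\in\mathcal C$ for continuous $G,h\ge0$. Apply Lemma \ref{Perron} to $h$ with $T=\sup_\Omega|\xi^{(k+1)}(s)\cdot x|$. For small $\delta>0$ the function
\begin{align*}
S_\delta(x)=\sum_jG\big(J^k_{s+\delta\sigma_j}x\big)\,\big|a_j\big(\delta^{-1}\xi^{(k)}(s+\delta\sigma_j)\cdot x\big)\big|^2
\end{align*}
belongs to $\mathcal C$ by the inductive hypothesis. Taylor's formula gives, uniformly on $\Omega$ as $\delta\to0$,
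\begin{align*}
S_\delta(x)=G(J^k_sx)\,W\big(\delta^{-1}\xi^{(k)}(s)\cdot x,\ \xi^{(k+1)}(s)\cdot x\big)+o(1).
\end{align*}
By \eqref{periodic} with $H=|W-h|^{1/2}$, the $\rho_\Omega$-distance from $S_\delta$ to the desired product is at most $C\eta+o(1)$, where $C$ does not depend on $\eta$. Since $\eta$ is arbitrary, the claim follows.
\end{proof}

For equations with lower order terms, we need a version in which the ridge functions are envelopes of wave packets.

\begin{lemma}\label{dispersive}
Let $\Phi$ be a complex valued $C^1$ function, defined for large positive $s$, such that
\begin{align*}
s^{1-\alpha}\Phi'(s)\to c\in\R\setminus\{0\},\qquad\Imag\Phi(s)\to\beta\in\R\qquad(s\to\infty)
\end{align*}
for some $\alpha\in(0,1)$. Let $U\subset\R^2$ be bounded and open, let $\varphi_1,\varphi_2\ge0$ be continuous, and let $\eta>0$. There is a finite array of complex numbers $c_{jk}$ with the following property. For every $\eta'>0$ and all sufficiently large $\lambda$, there are real $s_{jk}$ with $|s_{jk}/\lambda-1|<\eta'$ such that the functions
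\begin{align*}
w_j(x)=\sum_kc_{jk}\,e^{i(s_{jk}x_1+\Phi(s_{jk})x_2)}
\end{align*}
satisfy $\rho_U\big(\sum_j|w_j|^2,\varphi_1(x_1)\varphi_2(x_2)\big)<\eta$.
\end{lemma}

\begin{proof}
Let $U\subset[-T,T]^2$. Choose a trigonometric polynomial $b$, of some period, with $|b|^2$ uniformly close to $\varphi_1$ on $[-T,T]$. Then apply Lemma \ref{Perron} to $h(t)=e^{2\beta t}\varphi_2(t)$. By \eqref{periodic}, these choices can be made so that
\begin{align}\label{envelope}
\rho_U\big(e^{-2\beta x_2}|b(x_1)|^2\,W(Dx_1+c'x_2,x_2),\ \varphi_1\varphi_2\big)<\eta/2
\end{align}
for all $D\ge1$ and $c'\in\R$. Define $c_{jk}$ by the expansion $b(x_1)a_j(y)=\sum_kc_{jk}e^{i(p_kx_1+q_ky)}$.

For large $M$, define $\tau_j>0$ by $Mc\,\tau_j^{\alpha-1}=Mc+\sigma_j$. Fix $M$ so large that $|\tau_j-1|<\eta'/2$ for all $j$, and put
\begin{align*}
D=M\lambda^{1-\alpha},\qquad s_{jk}=\lambda\tau_j+p_k+Dq_k.
\end{align*}
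As $\lambda\to\infty$ we have $s_{jk}/\lambda\to\tau_j$, and the assumption on $\Phi'$ gives
\begin{align*}
\Phi(s_{jk})-\Phi(\lambda\tau_j)\longrightarrow q_kMc\,\tau_j^{\alpha-1}=q_k(Mc+\sigma_j).
\end{align*}
Consequently, uniformly on $U$,
\begin{align*}
|w_j(x)|=e^{-\beta x_2}\big|b(x_1)\,a_j(Dx_1+Mc\,x_2+\sigma_jx_2)\big|+o(1).
\end{align*}
The conclusion now follows from \eqref{envelope}.
\end{proof}

\section{Proofs of Main Results}\label{proofs}

We first give the

\begin{proof}[Proof of Lemma \ref{AtomLemma}]
Fix $\epsilon\in(0,1)$ and a cube $Q\subset\Omega$, and put $\theta=\epsilon/110$ and $\delta=\theta^2|Q|$. By approximation, \eqref{criterion} can be achieved with $\varphi=\chi_Q$. Write $S=\sum_j|w_j|^2$ and $Y=\{x\in Q:|S-1|\le1/2\}$. Then
\begin{align*}
|Q\setminus Y|\le2\delta\qquad\text{and}\qquad\int_{\Omega\setminus Y}S^{1/2}\,dx\le3\delta.
\end{align*}
Let $\omega_j$ be independent and uniform on the unit circle, and set
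\begin{align*}
G=\theta^{1/2}\Real\sum_j\omega_jw_j,\qquad g=G\,\chi_{Y\cap\{|G|\le1\}}.
\end{align*}
Since $\Real\sum_j\omega_ju_j\in X$, the last two terms of \eqref{criterion} show that the seminorm $[G]$ has expectation at most $\delta$. At each point, $\E G^2=\theta S/2$ and $\E G^4\le3(\E G^2)^2$. In particular, $\E G^2\ge\theta/4$ and $\E G^4\le2\theta^2$ on $Y$. On $Y$ we also have $|G-g|\le G^4$ and $g^2\ge G^2-G^4$. Hence
\begin{align*}
\E\int g^2&\ge(\theta/4-2\theta^2)(|Q|-2\delta)\ge\theta|Q|/5,\\
\E\big([g]\big)&\le\delta+2\,\E\|G-g\|_{L^1}\le\delta+2(2\theta^2|Q|+3\delta)=11\theta^2|Q|.
\end{align*}
Thus $\int g^2-\epsilon^{-1}[g]\ge\theta|Q|/10$ for some choice of the $\omega_j$. For this choice, $g$ is an $(\epsilon,\theta/10)$-atom on $Q$.
\end{proof}

The next lemma passes from atoms to measures. We denote by $\overline X$ the closure of $X$ in the space of distributions on $\Omega$. If $X$ consists of solutions of a linear PDE with smooth coefficients, then so does $\overline X$.

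\begin{lemma}\label{iteration}
Let $\mathcal E$ be a set of unit vectors with span $V$, and suppose that $X\subset L^1(\Omega;V)$ has atoms in every direction $e\in\mathcal E$. Put $|w|_{\mathcal E}=\inf\{\sum|c_i|:w=\sum c_ie_i,\ e_i\in\mathcal E\}$. Then for $f\in L^1(\Omega;V)$ and $\eta>0$ there are a singular measure $\sigma$ and an integrable function $u$ such that $f+\sigma$ and $u$ belong to $\overline X$ and satisfy the estimates of Theorem \ref{main}, with $|f|_{\mathcal E}$ in place of $|f|_A$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Fix $e\in\mathcal E$ and a cube $Q\subset\Omega$. We claim that there are finite unions of cubes $K\subset Q$ with $|K|=|Q|/2$ and $[2\chi_K-\chi_Q]$ arbitrarily small.

Let $\delta\in(0,1)$, and let $c$ correspond to $\epsilon=\delta^2$. For every measurable $E\subset Q$ there is a function $h$ with
\begin{align}\label{fill}
|h|\le\chi_E,\qquad\int h^2\ge c|E|/2,\qquad[h]\le2\delta^2\int h^2.
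\end{align}
Indeed, if $|E|>0$, approximate $E$ closely in measure by a finite union of nonoverlapping cubes, add their atoms, and multiply the sum by $\chi_E$.

Let $\mathcal G$ be the set of functions $g$ with $|g|\le\chi_Q$ and $[g]\le2\delta\int g^2$. It contains zero. Let $M=\sup_{\mathcal G}\int g^2$. Given $g\in\mathcal G$, take $h$ as in \eqref{fill} for $E=\{x\in Q:|g|\le1-\delta\}$, and choose its sign so that $\int gh\ge0$. Then $|g+\delta h|\le\chi_Q$ and
\begin{align*}
[g+\delta h]\le2\delta\Big(\int g^2+\delta^2\int h^2\Big)\le2\delta\int(g+\delta h)^2.
\end{align*}
So $g+\delta h\in\mathcal G$, which implies $\delta^2c|E|/2\le M-\int g^2$. We may therefore choose $g\in\mathcal G$ with $|E|\le\delta|Q|$.

For this $g$, the set $P=\{x\in Q:g\ge0\}$ satisfies $\|2\chi_P-\chi_Q-g\|_{L^1}\le2\delta|Q|$, and hence $[2\chi_P-\chi_Q]\le6\delta|Q|$. In particular, $|P|$ differs from $|Q|/2$ by at most $3\delta|Q|$. Choose a finite union of cubes $K\subset Q$ with $|K|=|Q|/2$ and $|K\triangle P|\le4\delta|Q|$. Then $[2\chi_K-\chi_Q]\le22\delta|Q|$, which proves the claim.

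\emph{Step 2.} Let $\delta>0$. Applying Step 1 to each cube of the preceding generation, we obtain finite unions of cubes $Q=K_0\supset K_1\supset\cdots$ with $|K_n|=2^{-n}|Q|$, such that $\psi_n=2^n\chi_{K_n}$ satisfy $[\psi_{n-1}-\psi_n]<2^{-n}\delta$. Thus there are $r_n\in L^1(\Omega;V)$ with $\|r_n\|_{L^1}<2^{-n}\delta$ and
\begin{align}\label{finite}
(\chi_Q-\psi_n)e-(r_1+\cdots+r_n)\in X.
\end{align}
A subsequence of $\psi_n$ converges weakly--star to a positive measure $\nu$ of mass $|Q|$, supported in the null set $\bigcap_nK_n$. With $r=\sum_nr_n$ we obtain
\begin{align}\label{block}
(\chi_Q-\nu)e-r\in\overline X,\qquad\|r\|_{L^1}\le\delta,\qquad\|(\chi_Q-\nu)e\|_*\le|Q|\operatorname{diam}Q.
\end{align}

\emph{Step 3.} Let $f_0=f$ and let $\eta_n>0$ have a small sum. Given $f_n\in L^1(\Omega;V)$, approximate it in $L^1$ by a finite sum $\sum_ic_ie_i\chi_{Q_i}$, with $e_i\in\mathcal E$, small cubes $Q_i\subset\Omega$, and $\sum_i|c_i||Q_i|\le\int|f_n|_{\mathcal E}+\eta_n$. Apply \eqref{block} to each term. This gives a singular measure $\sigma_n=-\sum_ic_ie_i\nu_i$ and a function $f_{n+1}\in L^1(\Omega;V)$ such that $f_n-f_{n+1}+\sigma_n\in\overline X$ and
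\begin{align*}
|\sigma_n|(\Omega)\le\int|f_n|_{\mathcal E}+\eta_n,\qquad\int|f_{n+1}|_{\mathcal E}\le\eta_n,\qquad\|f_n+\sigma_n\|_*\le\eta_n.
\end{align*}
The series $\sigma=\sum_n\sigma_n$ converges in total variation, so $\sigma$ is singular and $f+\sigma\in\overline X$. Since $\sum_{n\ge1}|\sigma_n|(\Omega)\le2\sum_n\eta_n$, the estimates in (i) follow.

For (ii), repeat this step with \eqref{finite}, at a large finite stage, in place of \eqref{block}. Each $\sigma_n$ is then a function which vanishes outside a set of measure $\eta_n$, and we take $u=f+\sum_n\sigma_n$.
\end{proof}

We can now give the

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the space of integrable $V_A$-valued solutions in $\Omega$. By Lemmas \ref{AtomLemma} and \ref{iteration}, it suffices to verify \eqref{criterion} for each unit vector $e\in\Gamma_A$. Write $e=v(s_0)$ for a twisted arc $(\xi,v)$. Given $\delta'\in(0,1)$, shrink $I$ around $s_0$ so that $|v-e|\le\delta'$ on $I$. Lemma \ref{ridge} provides $s_j\in I$ and $F_j\ge0$ with $\rho_\Omega\big(\sum_jF_j(\xi(s_j)\cdot x),\varphi\big)\le\delta'$. Put
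\begin{align*}
w_j(x)=F_j(\xi(s_j)\cdot x)^{1/2}\,e^{i\lambda\xi(s_j)\cdot x},\qquad u_j=w_j\,v(s_j).
\end{align*}
Since $A$ is homogeneous and $A(\xi(s_j))v(s_j)=0$, we have $u_j\in X+iX$. The first term of \eqref{criterion} is at most $\delta'$, and the second is at most $\delta'(1+\int_\Omega\varphi^{1/2})$. The third tends to zero as $\lambda\to\infty$, by the Riemann--Lebesgue lemma.
\end{proof}

To compute $V_A$ we use the following fact.

\begin{lemma}\label{arcs}
Let $M\subset\R^d\setminus\{0\}$ be a connected real analytic submanifold on which $A(\xi)$ has constant rank. If $M$ is not contained in a linear hyperplane, then $\ker A(\xi)\subset V_A$ for all $\xi\in M$.
\end{lemma}

\begin{proof}
Let $\xi_0\in M$ and $e\in\ker A(\xi_0)$. Parametrize a neighborhood of $\xi_0$ in $M$ analytically by $\R^m$. This neighborhood spans $\R^d$, by analytic continuation. Polynomial interpolation in $\R^m$ therefore gives an analytic curve $\xi\colon\R\to M$ with $\xi(0)=\xi_0$ which passes through $d$ linearly independent points. Its coordinates are linearly independent analytic functions, so their Wronskian has only isolated zeros. The orthogonal projection $v(s)$ of $e$ onto $\ker A(\xi(s))$ is smooth, since the rank is constant. Thus $v(s)\in\Gamma_A$ for small $s\ne0$, and $e=v(0)\in V_A$.
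\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Choose $a\perp V_A$ with $a\cdot w=1$. The set of $\xi\ne0$ for which $a$ is not orthogonal to $\ker A(\xi)$ is semialgebraic. By \cite[Proposition 2.9.10]{BCR}, it is a finite union of connected analytic submanifolds on each of which $A(\xi)$ has constant rank. By Lemma \ref{arcs}, these lie in hyperplanes $h_1^\perp,\ldots,h_J^\perp$. The row $q(\xi)=\prod_j(h_j\cdot\xi)\,a^T$ therefore annihilates $\ker A(\xi)$ for every $\xi\neq0$. As $A$ is real reduced, there is an elliptic polynomial $p$ such that every solution $\mu$ satisfies
\begin{align*}
p(\partial)\,\partial_{h_1}\cdots\partial_{h_J}(a\cdot\mu)=0.
\end{align*}

Let $B$ be a ball of radius $r$ with $2B\subset\Omega$. Rescale the $h_j$ so that $\sum_j|h_j|<r/4$ and no nonempty subfamily has sum zero. Put $T=\prod_j(\tau_{h_j}-I)$, where $\tau_h\mu=\mu(\cdot+h)$. Since $\tau_h-I=\partial_h\int_0^1\tau_{sh}\,ds$, we have $p(\partial)T(a\cdot\mu)=0$ in $B$. Hence $T(a\cdot\mu)$ is a real analytic function in $B$.

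Let $B'$ be a sufficiently small ball concentric with $B$. Then $T\chi_{B'}=(-1)^J$ on $B'$ and $T\chi_{B'}=0$ on $B\setminus\frac12B$. An analytic function in $B$ which vanishes on a set of positive measure is zero, so no such function agrees with $T\chi_{B'}$ outside a set of measure less than $|B'|$. If $\mu=w\chi_{B'}+\sigma$ with $\sigma$ singular, then taking absolutely continuous parts gives $T(a\cdot\mu)=T\chi_{B'}$ almost everywhere in $B$, a contradiction. The same contradiction arises if an integrable solution equals $w\chi_{B'}$ outside a set of measure less than $2^{-J}|B'|$. The last assertion follows from this and Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Solutions of a hypoelliptic equation are smooth. Each of (a) and (b) gives a solution with nonzero singular part; in case (b), apply (i) with $f=1$ and $\eta<|\Omega|$. It therefore suffices to prove (a) or (b) when $P(\partial)$ is not hypoelliptic. We may assume that $P\ne0$.

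Choose real linear coordinates in which the principal part of $P$ does not vanish at $(0,1)$. The roots $\zeta_2$ of $P(i\zeta_1,i\zeta_2)=0$ then satisfy $|\zeta_2|\lesssim1+|\zeta_1|$. For large $|\zeta_1|$ they are given by finitely many convergent Puiseux series
\begin{align*}
\Phi(\zeta_1)=\sum_{k\le q}c_k\zeta_1^{k/q}.
\end{align*}
By H\"ormander's characterization of hypoellipticity \cite[Section 11.1]{Hormander}, there is an unbounded sequence of zeros $\zeta^{(n)}$ with bounded imaginary parts. Since $P$ is real, the zero set is invariant under $\zeta\mapsto-\overline\zeta$. We may thus assume that $\Real\zeta_1^{(n)}\to+\infty$ and that all the $\zeta^{(n)}$ belong to one series $\Phi$, taken with principal powers. As $\Phi'$ is bounded, so is $\Imag\Phi(\Real\zeta_1^{(n)})$. It follows that $c_k$ is real for all $k>0$. Taking $x_1+c_qx_2$ as the first coordinate, we may assume that $c_q=0$. The functions
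\begin{align}\label{exponentials}
e^{i(sx_1+\Phi(s)x_2)}
\end{align}
are solutions for real $s$ with $|s|$ large, where $s^{1/q}=e^{i\pi/q}|s|^{1/q}$ for $s<0$.

Suppose that $c_k=0$ for all $k>0$. Let $\psi$ be smooth, equal to zero on a large interval, and equal to one near $\pm\infty$. The distribution
\begin{align*}
\mu=\frac1{2\pi}\int_\R\psi(s)\,e^{i(sx_1+\Phi(s)x_2)}\,ds
\end{align*}
is a solution. The function $m(s,x_2)=\psi(s)e^{i\Phi(s)x_2}-e^{ic_0x_2}$ satisfies $|\partial_s^jm|\lesssim(1+|s|)^{-j-1/q}$, locally uniformly in $x_2$. A dyadic decomposition in $s$ shows that its inverse Fourier transform lies in $L^1(\R)$, locally uniformly in $x_2$. So $\mu-e^{ic_0x_2}\delta_0(x_1)$ is locally integrable, and a translate of $\Real\mu$ gives (a).

Otherwise, let $k\in(0,q)$ be the largest index with $c_k\ne0$. Then $\Phi$ satisfies the hypotheses of Lemma \ref{dispersive} with $\alpha=k/q$ and $\beta=\Imag c_0$. Let $X$ be the space of real integrable solutions in $\Omega$, and let $u_j=w_j$ be given by that lemma with $U=\Omega$. These are combinations of the functions \eqref{exponentials}, and they belong to $X+iX$ because $P$ is real. The first term of \eqref{criterion} is as small as we wish, and the second is zero. The third tends to zero as $\lambda\to\infty$, by the Riemann--Lebesgue lemma in $x_1$ and dominated convergence in $x_2$. Lemmas \ref{AtomLemma} and \ref{iteration} now give (b). For \eqref{Airy}, this argument applies with $(x_1,x_2)=(t,x)$ and $\Phi(s)=s^{1/3}$.
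\end{proof}

\begin{proof}[Proof of Theorem \ref{Carnot}]
We identify the group with its Lie algebra $\mathfrak g_1\oplus\mathfrak g_2$ by the exponential map. The theorem of Helffer and Nourrigat \cite{HN} states that a homogeneous left-invariant operator is hypoelliptic if and only if it is injective on the smooth vectors of every nontrivial irreducible unitary representation. Hence there are such a representation $\pi$ and a smooth unit vector $v$ with $\pi(\mathcal B_e^*\mathcal B_e)v=0$, and so $\pi(\mathcal B_e)v=0$. The function $U(g)=\langle\pi(g)v,v\rangle$ then solves $\mathcal B_eU=0$, as do its dilates, its left translates, and their complex conjugates.

By Schur's lemma, $\pi=e^{i\ell}$ on $\mathfrak g_2$ for a linear form $\ell$. If $\ell=0$, then $U=e^{i\vartheta}$ for a nonzero linear form $\vartheta$ on $\mathfrak g_1$. Thus $e^{is\vartheta}$ is a solution for all real $s\ne0$. Integration in $s$ shows that $\delta_0(\vartheta-a)$ is a solution for each $a\in\R$, and we choose $a$ so that this hyperplane meets $\Omega$.

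Suppose that $\ell\ne0$. The skew form $\omega(Z,Z')=\ell([Z,Z'])$ on $\mathfrak g_1$ is nonzero. Write $\mathfrak g_1=\R^{2n}\oplus\mathfrak r$, where $\mathfrak r$ is its radical. By Schur's lemma again, $\pi=e^{i\vartheta}$ on $\mathfrak r$ for a linear form $\vartheta$. Define the linear map
\begin{align*}
p(z+Y+T)=(z,t,y):=(z,\ell(T),\vartheta(Y)),\qquad z\in\R^{2n},\ Y\in\mathfrak r,\ T\in\mathfrak g_2.
\end{align*}
Then $U=e^{i(t+y)}\Psi(z)$, where $\Psi(z)=\langle\pi(z)v,v\rangle$. By the Stone--von Neumann theorem, $\Psi$ is a matrix coefficient of a smooth vector of the Schr\"odinger representation. It is therefore a nonzero Schwartz function \cite[Chapter 1]{Folland}. After a dilation and a left translation, we see that the functions
\begin{align*}
U_{s,z_0}=e^{i(st_{z_0}+\sqrt s\,y)}\,\Psi\big(\sqrt s\,(z-z_0)\big),\qquad t_{z_0}:=t-\tfrac12\omega(z_0,z-z_0),
\end{align*}
composed with $p$, are solutions for all $s>0$ and $z_0\in\R^{2n}$.

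Assume first that $\vartheta\ne0$, so that $p$ maps onto $\R^{2n+2}$. Let $\Omega'=p(\Omega)$, and let $X\subset L^1(\Omega')$ be spanned by the real and imaginary parts of the $U_{s,z_0}$. We verify \eqref{criterion} on $\Omega'$ for $\varphi=\varphi_0(z)\varphi_1(t)\varphi_2(y)$. Let $\kappa,\eta,\eta'\in(0,1)$. Apply Lemma \ref{dispersive} with $\Phi(s)=\sqrt s$, on a bounded open set which contains $(t_{z_0},y)$ whenever $(z,t,y)\in\Omega'$ and $z_0\in\operatorname{supp}\varphi_0$. For $z_0\in\kappa\lambda^{-1/2}\mathbb Z^{2n}$, put $m(z_0)=\kappa^n\varphi_0(z_0)^{1/2}/\|\Psi\|_{L^2}$ and
\begin{align*}
w_{j,z_0}=m(z_0)\,w_j(t_{z_0},y)\,\Psi\big(\sqrt\lambda\,(z-z_0)\big),\qquad u_{j,z_0}=m(z_0)\sum_kc_{jk}U_{s_{jk},z_0}.
\end{align*}
There are $O(\kappa^{-2n}\lambda^n)$ points $z_0$ with $m(z_0)\ne0$.

For the first term of \eqref{criterion}, we compare $S=\sum_{j,z_0}|w_{j,z_0}|^2$ with
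\begin{align*}
S'=\sum_{z_0}m(z_0)^2\,\big|\Psi\big(\sqrt\lambda\,(z-z_0)\big)\big|^2\,\varphi_1(t_{z_0})\varphi_2(y).
\end{align*}
By the subadditivity of the square root and integration first in $(t,y)$, we have $\rho_{\Omega'}(S,S')\lesssim\kappa^{-n}\eta$. Since $|t_{z_0}-t|\lesssim|z-z_0|$ and $\Psi$ decays rapidly, we also have, uniformly as $\lambda\to\infty$,
\begin{align*}
S'=\varphi\cdot\frac{\kappa^{2n}}{\|\Psi\|_{L^2}^2}\sum_{a\in\kappa\mathbb Z^{2n}}|\Psi(\sqrt\lambda\,z-a)|^2+o(1).
\end{align*}
The factor multiplying $\varphi$ is a Riemann sum, and it tends to one uniformly as $\kappa\to0$.

The second term of \eqref{criterion} is at most
\begin{align*}
\sum_{j,z_0}\|u_{j,z_0}-w_{j,z_0}\|_{L^1(\Omega')}\lesssim\kappa^{-n}\sum_{j,k}|c_{jk}|\sup_{|\tau-1|\le\eta'}\|\Psi(\sqrt\tau\,\cdot)-\Psi\|_{L^1}.
\end{align*}
This tends to zero with $\eta'$, because the $c_{jk}$ do not depend on $\eta'$. Finally, $\sum_{z_0}m(z_0)|\Psi(\sqrt\lambda(z-z_0))|\lesssim\kappa^{-n}$, so the third term is bounded by a constant times
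\begin{align*}
\kappa^{-n}\sum_{j,k}|c_{jk}|\iint\Big|\int\chi_{\Omega'}(z,t,y)\,e^{is_{jk}t}\,dt\Big|\,dz\,dy,
\end{align*}
which tends to zero as $\lambda\to\infty$. We obtain \eqref{criterion} by choosing $\kappa$, $\eta$, $\eta'$, and $\lambda$ in this order.

If $\vartheta=0$, the same argument applies in $\R^{2n+1}$ with $y$ and $\varphi_2$ omitted. In place of Lemma \ref{dispersive}, one uses the single function $w_1(t)=b(t)e^{i\lambda t}$, where $b$ is a trigonometric polynomial with $|b|^2$ close to $\varphi_1$.

In both cases, Lemmas \ref{AtomLemma} and \ref{iteration}, with $f=1$, give a measure in $\overline X$ with nonzero singular part. Its pullback by $p$ is its product with Lebesgue measure on $\ker p$, and this is a distributional limit of solutions. Every fiber of $p$ over $\Omega'$ meets $\Omega$ in a nonempty relatively open set. Hence the restriction $\nu$ of the pullback to $\Omega$ has nonzero singular part.
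\end{proof}

It remains to prove the corollaries and Proposition \ref{global}.

\begin{proof}[Proof of Corollaries \ref{wave} and \ref{hyperbolic}]
For $n\ge2$, Lemma \ref{arcs} applies to the forward light cone, so $V_A=\R$ and $|w|_A=|w|$ for the wave operator. The first two assertions of Corollary \ref{wave} follow from Theorem \ref{main}. If $u$ is an integrable solution, then (i) applied to $f=-u$ gives a singular solution $\sigma$ with $\|\sigma-u\|_*\le\eta$ and $|\sigma|(\Omega)\le\|u\|_{L^1}+\eta$. With the lower semicontinuity of mass, this gives the last assertion.

In Corollary \ref{hyperbolic}, the space $L$ has an orthonormal basis of common eigenvectors. The component of a solution along such a vector solves a transport equation with constant velocity. It is therefore locally invariant under translations in one direction, and so is its absolutely continuous part. This proves necessity. Sufficiency follows from Theorem \ref{main}, applied to the projection of $f$ onto $L^\perp$, once we show that $V_A^\perp\subset L$.

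Write $S(\xi)=\sum_j\xi_jS_j$. On some ball $B\subset\R^n\setminus\{0\}$, the distinct eigenvalues $\lambda_i(\xi)$ of $S(\xi)$ are analytic and have constant multiplicities. Let $I$ be the set of indices for which $\lambda_i$ is the restriction of a linear form. For $i\notin I$, Lemma \ref{arcs} applies to $\{(-\lambda_i(\xi),\xi):\xi\in B\}$, so the corresponding eigenspaces lie in $V_A$. If $w\perp V_A$, it follows that
\begin{align*}
\prod_{i\in I}\big(S(\xi)-\lambda_i(\xi)\big)w=0
\end{align*}
on $B$, and hence on $\R^n$. Away from the hyperplanes where two of these linear forms agree, we thus have $w=\sum_{i\in I}w_i(\xi)$, where
\begin{align*}
w_i(\xi)=\prod_{j\in I\setminus\{i\}}\frac{S(\xi)-\lambda_j(\xi)}{\lambda_i(\xi)-\lambda_j(\xi)}\,w
\end{align*}
is the orthogonal projection of $w$ onto $\ker(S(\xi)-\lambda_i(\xi))$. In particular, $w_i$ is a bounded rational function whose denominator is a product of real linear forms. These forms can be cancelled one at a time, so $w_i$ is a bounded polynomial, and hence a constant. Thus $S(\xi)w_i=\lambda_i(\xi)w_i$ for all $\xi$, and $w\in L$.
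\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
The rank of $A(\xi)$ is maximal almost everywhere. If $a\neq0$ is orthogonal to all the kernels at such points, then every finite solution satisfies $a\cdot\widehat\mu=0$, and hence $a\cdot f=0$. This proves necessity.

Conversely, let $e\in\ker A(\xi_0)$, where $\xi_0\ne0$ is a point of maximal rank. Cramer's rule gives a homogeneous polynomial vector $b$, of some degree $m\ge1$, with $A(\xi)b(\xi)\equiv0$ and $b(\xi_0)=e$. Let $h$ be periodic with $h^{(m)}=1-\sum_{n\in\mathbb Z}\delta_n$, so that $h,\ldots,h^{(m-1)}$ are bounded. For $\varphi\in C_c^\infty(\R^d)$, the measure
\begin{align*}
b(\partial)\big(\lambda^{-m}\varphi(x)h(\lambda\xi_0\cdot x)\big)=\varphi e+\sigma_\lambda+r_\lambda
\end{align*}
is a solution. Here $\sigma_\lambda$ is carried by finitely many hyperplanes, $|\sigma_\lambda|(\R^d)\to|e|\|\varphi\|_{L^1}$, and $\|r_\lambda\|_{L^1}\to0$ as $\lambda\to\infty$. Fix a basis of $\R^N$ consisting of such vectors $e$. Then each $f\in L^1(\R^d;\R^N)$ admits a rectifiable $\sigma_0$ and a function $f_1$ with $A(f-f_1+\sigma_0)=0$, $|\sigma_0|(\R^d)\lesssim\|f\|_{L^1}$, and $\|f_1\|_{L^1}\le\|f\|_{L^1}/2$. Iterating and summing completes the proof.
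\end{proof}

\end{document}
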